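\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\HR{\mathsf{HR}}
\def\VR{\mathsf{VR}}
\def\calB{\mathcal{B}}
\def\calQ{\mathcal{Q}}
\def\glue{\mathbin{\Box}}

\title{Generic rigidity is not a finite-state property\\ in dimension four and above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graphs that are generically rigid in the plane are characterized by a counting condition, which can be written in monadic second-order logic. Finding such a characterization in higher dimension is a classical problem. We prove that none exists in any dimension $d\ge 4$: the set of generically $d$-rigid graphs is not recognizable, and hence not definable in counting monadic second-order logic with edge set quantifications. This holds already for graphs of bounded path-width that have exactly the number of edges prescribed by Maxwell's count. For the generic completion of matrices of rank $r$ we find the exact threshold: the completable patterns form a recognizable set if and only if $r\le 2$. Finally, for $d\ge5$ and for $r\ge 3$, it is undecidable whether all the graphs generated by a given context-free graph grammar are rigid, respectively completable. No complexity assumption is used. The case $d=3$ is not settled here.
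\end{abstract}

\section{Introduction}

Rigidity is one of the oldest geometric properties of graphs. One places the vertices at generic points of $\R^d$, one treats the edges as bars of fixed length, and one asks whether the resulting framework can be deformed. The answer depends only on the graph and on $d$ \cite{AR}. Maxwell \cite{Maxwell} observed that a rigid graph with $n\ge d$ vertices needs at least $dn-\binom{d+1}{2}$ edges. In the plane, this count and its analogue for subgraphs characterize rigidity, by a theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. The same graphs can also be described by \textit{spanning trees} \cite{LY,Recski} and by \textit{inductive constructions} \cite{TW}.

The search for a combinatorial characterization in dimension $d\ge3$ is the central problem of the subject, see \cite{GSS}. For $d=3$, Clinch, Jackson and Tanigawa \cite{CJT} characterized a matroid of bivariate splines which Whiteley conjectured to be the rigidity matroid. For $d\ge 4$, new dependencies come from complete bipartite graphs, the first one being $K_{6,6}$ in dimension $4$ (Bolker and Roth \cite{BR}, see also \cite{GSS}).

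A parallel problem concerns matrices. Given a set of positions, seen as a bipartite graph on rows and columns, one asks whether the entries in these positions determine a generic matrix of rank $r$ up to finitely many choices \cite{SC,KTT,KNN}. For $r=1$ this is connectivity. For $r=2$, Bernstein \cite{Bernstein} gave a characterization by edge orientations. Its extension to rank $3$ and above is again an open problem.

To prove that a characterization does not exist, one must say what counts as one. Connectivity, Laman's condition and Bernstein's condition can all be written in \textit{monadic second-order logic}. So can forbidden minors, colourings, and decompositions into a fixed number of trees or matchings. Every property written in this logic is \textit{recognizable} \cite{C90}: only a bounded amount of information about it needs to cross a separator of bounded size. The problem we solve is whether the known characterizations extend within this class.

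Our main results are the following:

1) for every $d\ge4$, generic rigidity in dimension $d$ is not recognizable, even on graphs of bounded path-width (Theorem~\ref{thm rigidity});

2) generic completability in rank $r$ is recognizable, or definable in monadic second-order logic, exactly when $r\le2$ (Theorem~\ref{thm completion});

3) for $d\ge5$ and for $r\ge3$, no algorithm decides whether a context-free family of graphs contains only rigid, respectively completable, graphs (Theorem~\ref{thm undecidable}).

\medskip

These statements exclude every characterization of finite-state nature, whatever its syntax. They also exclude the replacement of a piece of a framework by an equivalent piece whose size is bounded in terms of its boundary. They do not exclude other kinds of formulas, such as a minimum taken over arbitrary families of vertex sets. We know of no earlier non-definability result for generic rigidity. The closest one is the theorem of Mayhew, Newman and Whittle \cite{MNW} that representability of matroids is not monadic second-order definable, and we use a cut-and-paste argument as they do.

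Let us describe the method. One can compute with points and lines by von Staudt's constructions, and with \emph{special} linkages by Kempe's (see Kapovich and Millson \cite{KM}). A generic framework offers no incidence and no special length, so we compute with velocities instead. Section~\ref{sec bipartite} starts from the description of the motions of complete bipartite frameworks due to Bolker and Roth \cite{BR} and Whiteley \cite{W84}. It derives a graph that copies $d-2$ coordinates of a velocity from one vertex to another, up to an uncontrolled common factor.

In Section~\ref{sec four}, we combine such copies in dimension $4$ into a graph that multiplies the ratio of two coordinates by exactly $2$, for every generic position of its vertices. Two chains of these graphs can then compare two integers through a separator with six vertices.

In Section~\ref{sec projective}, we show that in dimension $5$ and in rank $3$ one can form joins and meets in a projective plane. This makes it possible to compare two words, and yields the second and third results. Sections~\ref{sec recognizability} and~\ref{sec frameworks} contain the definitions.

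\section{Recognizability}\label{sec recognizability}

Graphs are finite, simple and undirected. We follow \cite{CE} for graph algebras.

\subsection{Graphs with sources}

Let $C$ be a finite set of labels. A \emph{$C$-graph} is a graph in which distinct vertices, called \emph{sources}, are labelled by the elements of $C$. The $\HR$-operations are the renaming of a label, the forgetting of a label, and the \emph{parallel composition}. The latter takes the disjoint union of two graphs and identifies the sources with equal labels; multiple edges are fused. If $H$ and $K$ are $C$-graphs, $H\glue K$ is their parallel composition with all labels forgotten.

A set of graphs is \emph{recognizable} if it is a union of classes of a congruence for these operations that has finitely many classes of $C$-graphs for each $C$. It is \emph{context-free} if it is a component of the least solution of a finite system of equations written with these operations, with fixed graphs and with set union. Such a system is the same thing as a hyperedge replacement grammar.

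We use the following classical test, see Abrahamson and Fellows \cite{AF}.

\begin{lemma}\label{test}
Let $(H_i)_{i\in I}$ and $(K_i)_{i\in I}$ be families of $C$-graphs, with $I$ infinite. A set that contains $H_i\glue K_j$ for all $i\ne j$, and contains no $H_i\glue K_i$, is not recognizable.
\end{lemma}

\begin{proof}
Under a congruence with finitely many classes of $C$-graphs, $H_i$ and $H_j$ are equivalent for some $i\neq j$. Then so are $H_i\glue K_j$ and $H_j\glue K_j$, and only the first of them is in the set.
\end{proof}

\subsection{Monadic second-order logic}

A set of graphs is \emph{definable} if it is the set of models of a sentence that may quantify over vertices, edges, sets of vertices and sets of edges, and may test cardinalities modulo fixed integers.

\begin{theorem}[Courcelle \cite{C90}, see also \cite{CE}]\label{courcelle}
Every definable set of graphs is recognizable. One can decide whether all the graphs of a given context-free set satisfy a given sentence.
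\end{theorem}

\begin{remark}
Recognizability is sometimes defined with multigraphs, or with the operations $\VR$ that underlie clique-width. Courcelle and Weil proved that the first variant makes no difference for sets of simple graphs, and that $\VR$-recognizable sets are recognizable in our sense \cite[Theorem 7.3 and Corollary 5.2]{CW}. Our negative results thus hold for these variants too.
\end{remark}

\section{Generic frameworks}\label{sec frameworks}

\subsection{Motions}

\paragraph{Rigidity in dimension $d$}
We place each vertex at a vector of $V=\R^{d+1}$ with last coordinate $1$, all the other coordinates of all the vertices being algebraically independent over $\mathbb Q$. A vertex and its vector are denoted by the same letter. A \emph{form at $v$} is a linear form $f$ on $V$ such that $f(v)=0$. A \emph{motion} assigns a form $f_v$ at $v$ to each vertex $v$, in such a way that
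\begin{equation}\label{edge}
f_u(v)+f_v(u)=0\qquad\text{for every edge }uv.
\end{equation}
This is the usual notion of infinitesimal motion. Indeed, a velocity $m$ at the point $v=(p,1)$ corresponds to the form $(z,t)\mapsto m\cdot(z-tp)$, and (\ref{edge}) says that the length of $uv$ is preserved to first order.

A motion is \emph{trivial} if $f_v=S(v,\cdot)$ for an alternating bilinear form $S$. A graph with at least $d$ vertices is \emph{$d$-rigid} if all its motions are trivial. The finitely many smaller graphs play no role in our questions.

\paragraph{Completion in rank $r$}
Here the graph is bipartite, and its vertices are called \emph{rows} and \emph{columns}. Each vertex is placed at a vector of $\R^r$, with algebraically independent coordinates. A form at a vertex is now any linear form on $\R^r$, and motions are again defined by (\ref{edge}).

A motion is trivial if, for some bilinear form $B$, we have $f_x=B(x,\cdot)$ for the rows and $f_y=-B(\cdot,y)$ for the columns. A graph with at least $r$ rows and $r$ columns is \emph{$r$-completable} if all its motions are trivial. This is equivalent to the finite completability described in the introduction \cite{SC,KTT}.

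\paragraph{Common terminology}
When we treat both models at once, \emph{rigid} stands for $d$-rigid or $r$-completable, and $k$ stands for $d$ or $r$. So $k$ is the dimension of the space of forms at a vertex. A graph is \emph{independent} if its equations (\ref{edge}) are linearly independent. A graph with $n$ vertices is \emph{tight} if it has $dn-\binom{d+1}2$ edges, respectively $rn-r^2$ edges. A tight graph is rigid if and only if it is independent.

These notions are expressed by ranks of matrices of polynomials with integer coefficients. Hence they do not depend on the generic placement.

\subsection{The definable cases}

The following is a restatement of known characterizations.

\begin{proposition}\label{low}
For $d\le2$ the set of $d$-rigid graphs is definable. For $r\le2$ the set of $r$-completable graphs is definable.
\end{proposition}

\begin{proof}
For $d=1$ and $r=1$ the property is connectivity.

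A graph is $2$-rigid if and only if it has a non-empty set of edges $F$ such that, for each $e\in F$, there are spanning trees $T,T'$ with $T\cup T'=F$ and $T\cap T'=\{e\}$ \cite{LY,Recski}. This is a monadic second-order condition.

By Bernstein's theorem \cite{Bernstein}, a bipartite graph is independent in rank $2$ if and only if it has an acyclic orientation without alternating closed trail. This means that the edges directed towards the rows form a forest, and so do the other edges. An orientation of a bipartite graph is specified by a set of edges, so independence is definable. A graph with at least two rows and two columns is $2$-completable if and only if some independent set of its edges becomes dependent whenever one more row--column pair is added to it. This is definable as well.
\end{proof}

\subsection{Cones}

The \emph{cone} of a graph is obtained by adding a vertex adjacent to all the others. The \emph{double cone} of a bipartite graph is obtained by adding a row $x_0$ and a column $y_0$, each adjacent to all the vertices of the opposite side, including the other new vertex.

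\begin{lemma}\label{cone}
A graph is $d$-rigid if and only if its cone is $(d+1)$-rigid. A bipartite graph is $r$-completable if and only if its double cone is $(r+1)$-completable. Both constructions preserve tightness.
\end{lemma}

\begin{proof}
The first assertion is Whiteley's coning theorem \cite{W83}, and the last one is a count. The second is also known \cite{KNN}, and has a short proof. Every motion of the double cone differs by a trivial motion from one that vanishes at $x_0$ and $y_0$. The motions that vanish there are the motions of the original graph, with its rows placed in $\R^{r+1}/\langle x_0\rangle$ and its columns in $\R^{r+1}/\langle y_0\rangle$. This placement is generic, and trivial motions correspond to trivial motions.
\end{proof}

The new vertices can be added to the sources of a graph and to all the bags of a path-decomposition. Therefore each of our negative results passes from $d$ to $d+1$, and from $r$ to $r+1$.

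\subsection{Gadgets}

In each construction we fix a tight rigid graph, called the \emph{base}. All the graphs we build contain the base and have no further edge between its vertices. Unless we say otherwise, two graphs that we combine share only the base. Subtracting a trivial motion, we can make any motion vanish on the base. So from now on, \emph{motions are required to vanish on the base}. With this convention:
\begin{itemize}
\item a graph is rigid if and only if its only motion is zero;
\item an edge from $v$ to a base vertex $a$ imposes $f_v(a)=0$;
\item a graph is tight if and only if it has $k$ times as many edges as vertices, not counting those of the base.
\end{itemize}

A \emph{gadget} is a graph with a list of distinct vertices outside the base, called \emph{terminals}. Its other vertices outside the base are \emph{internal}, and every edge not in the base must have an internal end. The \emph{relation} of a gadget is the space of tuples of forms at the terminals that extend to a motion.

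A gadget is \emph{reduced} if the extension is always unique and the equations of its edges outside the base are independent. If it has $n$ internal vertices and its relation has codimension $c$, it then has exactly $kn+c$ edges outside the base.

\begin{lemma}\label{reduce}
In dimension $d$, every gadget can be replaced by a reduced gadget with the same vertices, the same terminals and the same relation.
\end{lemma}

\begin{proof}
Let $N$ be the space of motions that vanish at the terminals, and suppose that some motion in $N$ is non-zero at an internal vertex $v$. Since $v$ and the base span $V$, this motion has $f_v(a)\ne0$ for some base vertex $a$. We add the edge $va$. The dimension of $N$ decreases. The relation is unchanged, because any motion can be corrected by an element of $N$ so as to satisfy the new equation.

We repeat this until $N=0$, and then keep a basis of the equations. The choices depend only on ranks, so they are valid for every generic placement.
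\end{proof}

\section{Complete bipartite frameworks}\label{sec bipartite}

In this section we work in dimension $d$. If $X$ is a set of vectors, $X^\perp$ is the space of linear forms that vanish on $X$. If $B$ is a bilinear form, we let $Q_B(v)=B(v,v)$. For subspaces $A,A'$ of the dual space $V^*$, we denote by $A\otimes A'$ the space of bilinear forms $B$ such that $B(\cdot,v)\in A$ and $B(v,\cdot)\in A'$ for all $v$.

The form $Q_B$ is zero exactly when $B$ is alternating, and the alternating elements of $A\otimes A'$ are those of $(A\cap A')\otimes(A\cap A')$. Hence
\begin{equation}\label{dim}
\dim\{Q_B\mid B\in A\otimes A'\}=\dim A\cdot\dim A'-\binom{\dim (A\cap A')}{2}.
\end{equation}

\subsection{Motions and quadratic forms}

The first lemma is a special case of the results of \cite{BR,W84}.

\begin{lemma}\label{biclique}
Consider the complete bipartite graph with sides $x_0,\ldots,x_{d+1}$ and $y_1,\ldots,y_{d+1}$. The families of forms at its vertices that satisfy its equations are those given by
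$$f_{x_i}=B(x_i,\cdot),\qquad f_{y_j}=-B(\cdot,y_j),$$
where $B$ is a bilinear form such that $Q_B$ vanishes at all $2d+3$ vertices.
\end{lemma}

\begin{proof}
The $y_j$ form a basis of $V$, so the second formula defines $B$. The equations of the edges then give the first formula. The conditions $f_v(v)=0$ say that $Q_B(v)=0$. The converse is immediate.
\end{proof}

The vectors $x_0,\ldots,x_{d+1}$ satisfy a linear relation $\sum\alpha_ix_i=0$, in which every $\alpha_i$ is non-zero by genericity. It follows that every such family satisfies
\begin{equation}\label{alpha}
\textstyle\sum_i\alpha_if_{x_i}=0.
\end{equation}
The conditions on $Q_B$ are additional constraints, which we do not want. The next lemma is our means of absorbing them.

\begin{lemma}\label{interpolate}
Let $\calQ$ be a space of quadratic forms on $V$, defined over the field generated by the coordinates of a set $X$ of vertices. Let $v_1,\ldots,v_n$ be distinct vertices outside $X$, with $n\le\dim\calQ$. Then the elements of $\calQ$ take arbitrary prescribed values at $v_1,\ldots,v_n$.
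\end{lemma}

\begin{proof}
The subspace of forms that vanish at $v_1,\ldots,v_{i-1}$ is non-zero, and it is defined over the field generated by $X$ and these vertices. A non-zero form with coefficients in that field does not vanish at $v_i$. So the $n$ evaluations are linearly independent on $\calQ$.
\end{proof}

\subsection{Copying coordinates}

\begin{proposition}\label{copy}
Let $d\ge4$ and let $A$ be a set of $d-2$ base vertices. There is a gadget with two terminals whose relation consists of the pairs $(f,g)$ such that
$$g(a)=\gamma f(a)\qquad\text{for all }a\in A,$$
where $\gamma$ is a non-zero number depending on the placement.
\end{proposition}

We call this gadget an \emph{$A$-copy}.

\begin{proof}
We take the graph of Lemma~\ref{biclique}, with terminals $x_0$ and $x_1$, and we join each of $x_2,\ldots,x_{d+1}$ to all the vertices of $A$. Let $U=A^\perp$, which has dimension $3$. The new edges say that $f_{x_i}\in U$ for $i\ge2$. By (\ref{alpha}), every motion satisfies $\alpha_0f_{x_0}+\alpha_1f_{x_1}\in U$. This is the announced condition, with $\gamma=-\alpha_0/\alpha_1$.

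Conversely, let $f$ and $g$ be forms at $x_0$ and $x_1$ with $\alpha_0f+\alpha_1g\in U$. We define $B_0$ on the basis $x_1,\ldots,x_{d+1}$ by
$$B_0(x_1,\cdot)=g,\qquad B_0(x_2,\cdot)=-\frac{\alpha_0f+\alpha_1g}{\alpha_2},\qquad B_0(x_i,\cdot)=0\quad(i\ge3).$$
Then $B_0(x_0,\cdot)=f$. Adding to $B_0$ an element of $\{x_0,x_1\}^\perp\otimes U$ changes nothing at the terminals, and keeps the forms at the other $x_i$ in $U$.

The spaces $\{x_0,x_1\}^\perp$ and $U$ meet in dimension $1$. By (\ref{dim}), these corrections give a space of quadratic forms of dimension $3(d-1)$, which depends only on $x_0$, $x_1$ and the base. There are $2d+1$ internal vertices, and $3(d-1)\ge2d+1$ since $d\ge4$. By Lemma~\ref{interpolate}, some correction $B$ of $B_0$ has $Q_B=0$ at all of them. Lemma~\ref{biclique} then provides the motion.
\end{proof}

\begin{remark}
The inequality $3(d-1)\ge 2d+1$ is an equality for $d=4$ and fails for $d=3$. This is the first point where our method breaks down in three-dimensional space.
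\end{remark}

\section{Rigidity in dimension at least four}\label{sec four}

This section is devoted to the following result.

\begin{theorem}\label{thm rigidity}
For each $d\ge4$ there is an integer $w$ such that no recognizable set agrees with $d$-rigidity on the tight graphs of path-width at most $w$. In particular, the $d$-rigid graphs, the independent graphs and the minimally $d$-rigid graphs form sets that are neither recognizable nor definable.
\end{theorem}

The second sentence follows from the first and from Theorem~\ref{courcelle}, because the three properties coincide on tight graphs. By Lemma~\ref{cone}, it suffices to treat the case $d=4$.

The base is the complete graph on four vertices $a_1,a_2,a_3,q$. For a form $f$, we write $f^i=f(a_i)$, and we call $(f^1,f^2,f^3)$ the \emph{signal} of $f$. At any vertex outside the base, every triple is the signal of some form. We say that $f$ has \emph{ratio $\theta$ on $(i,j)$} if $f^j=\theta f^i$. An $\{a_i,a_j\}$-copy is called an \emph{$(i,j)$-copy}. It preserves ratios on $(i,j)$ and imposes nothing on the other coordinates.

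\subsection{Three equal ratios}

We first need to impose the same ratio at several vertices that otherwise move independently.

\begin{lemma}\label{supply}
For $i\ne j$, there is a gadget with three terminals whose relation consists of all triples of forms with ratio $\theta$ on $(i,j)$. The number $\theta$ is non-zero, and it depends only on the base and on four internal vertices.
\end{lemma}

We call this gadget a \emph{supply} on $(i,j)$.

\begin{proof}
We take the complete bipartite graph with sides $\{y_1,\ldots,y_4\}$ and $\{z_1,\ldots,z_5,x_1,x_2,x_3\}$, and we join each $z_h$ to $a_i$ and $a_j$. Each $x_h$ is linked by an $(i,j)$-copy to a new vertex, and these three new vertices are the terminals. Let $\ell$ be a non-zero linear form that vanishes on $y_1,\ldots,y_4$, and let $\theta=\ell(a_j)/\ell(a_i)$.

The vector $e=a_j-\theta a_i$ is in the kernel of $\ell$, so $e=\sum\beta_hy_h$ for some numbers $\beta_h$. Given a motion, let $g=\sum\beta_hf_{y_h}$. Every vertex $x$ adjacent to the four $y_h$ satisfies $f_x(e)=-g(x)$. Now $f_{z_h}(e)=0$, and $z_1,\ldots,z_5$ is a basis of $V$, so $g=0$. Therefore the forms at $x_1,x_2,x_3$ have ratio $\theta$, and so do those at the terminals.

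For the converse, let $U=\{a_i,a_j\}^\perp$. By (\ref{dim}), the forms $Q_B$ with $B\in V^*\otimes U$ make up a space of dimension $15-3=12$. By Lemma~\ref{interpolate}, we can choose $B$ in such a way that $Q_B$ vanishes at the nine vertices $y_h$ and $z_h$, and takes any prescribed values at $x_1,x_2,x_3$. We let
$$f_{y_h}=-B(\cdot,y_h),\qquad f_x=B(x,\cdot)-\frac{Q_B(x)}{\ell(x)}\,\ell\quad\text{for }x\in\{z_1,\ldots,z_5,x_1,x_2,x_3\}.$$
Each of these forms vanishes at its own vertex, and the equations of the bipartite graph hold because $\ell(y_h)=0$. Moreover $f_{z_h}=B(z_h,\cdot)\in U$, as required by the edges to the base.

The pairs $(f_{x_h}^i,f_{x_h}^j)$ are three arbitrary multiples of $(\ell(a_i),\ell(a_j))$. By Proposition~\ref{copy}, any three forms of ratio $\theta$ at the terminals can therefore be reached.
\end{proof}

\subsection{Addition}

We now define a graph $W$. It contains a supply on $(1,2)$, with ratio $s$ and terminals $x_1,x_2,w$, and a supply on $(2,3)$, with ratio $t$ and terminals $x_3,x_4,w'$. We add vertices $x_0,x_5,y_1,\ldots,y_5$, all the edges $x_iy_j$ for $0\le i\le5$ and $1\le j\le 5$, and the edges
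$$x_1a_3,\quad x_2a_3,\quad x_3a_1,\quad x_4a_1,\quad x_5a_1,\quad x_5a_2,\quad x_5a_3.$$
Let $\Lambda$ be the plane of $\R^3$ spanned by $(1,s,0)$ and $(0,1,t)$. Its equation is
$$f^2=sf^1+f^3/t.$$

\begin{lemma}\label{add}
In every motion of $W$, the signal at $x_0$ is in $\Lambda$, the form at $w$ has ratio $s$ on $(1,2)$, and the form at $w'$ has ratio $t$ on $(2,3)$. Conversely, any signal and any two forms with these properties are obtained simultaneously in some motion.
\end{lemma}

\begin{proof}
By Lemma~\ref{supply}, the forms at $w$ and $w'$ can be chosen independently of everything else. The supplies and the edges to the base impose exactly the following conditions on the forms at $x_1,\ldots,x_5$. The signals at $x_1$ and $x_2$ are multiples of $(1,s,0)$, those at $x_3$ and $x_4$ are multiples of $(0,1,t)$, and the signal at $x_5$ is zero.

Let $\calB$ be the space of bilinear forms $B$ such that, for $1\le i\le5$, $B(x_i,\cdot)$ is a form at $x_i$ satisfying these conditions. Since $x_1,\ldots,x_5$ is a basis, $\dim\calB=2+2+2+2+1=9$. By Lemma~\ref{biclique}, we must consider the elements $B$ of $\calB$ such that $Q_B$ vanishes at $x_0,y_1,\ldots,y_5$. We have to show that the signals of the corresponding forms $B(x_0,\cdot)$ are exactly the elements of $\Lambda$.

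\paragraph{The condition at $x_0$}
The form $B(x_0,\cdot)$ is a linear combination of the five forms $B(x_i,\cdot)$ with non-zero coefficients. So its signal is in $\Lambda$, and by varying the forms at $x_1$ and $x_3$ we obtain every element of $\Lambda$. The non-zero forms allowed at $x_5$ have signal zero and do not vanish at $x_0$. Therefore the linear map
$$\calB\to\Lambda\times\R,\qquad B\mapsto\big(\text{signal of }B(x_0,\cdot),\ Q_B(x_0)\big)$$
is onto. Its kernel $\calB_0$ has dimension $6$.

\paragraph{The alternating forms in $\calB$}
Let $S\in\calB$ be alternating, and let $e=st\,a_1-t\,a_2+a_3$. A form with signal in $\Lambda$ vanishes at $e$. Thus $S(x_i,e)=0$ for $1\le i\le5$, that is, $S(\cdot,e)=0$.

The linear form $S(\cdot,a_3)$ now vanishes at $x_1,x_2,x_5,a_3,e$. These five vectors are independent: $a_3$ and $e$ are not proportional, and $s,t$ do not depend on the $x_i$. So $S(\cdot,a_3)=0$. In the same way, $S(\cdot,a_1)$ vanishes at $x_3,x_4,x_5,a_1,e$, and hence it is zero.

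As $a_1,a_3,e$ span $\langle a_1,a_2,a_3\rangle$, the form $S$ comes from an alternating form on the two-dimensional quotient $V/\langle a_1,a_2,a_3\rangle$. So the alternating elements of $\calB$ form a space of dimension at most $1$.

\paragraph{The conditions at the $y_j$}
It follows that $\{Q_B\mid B\in\calB_0\}$ has dimension at least $5$. This space does not depend on the positions of $y_1,\ldots,y_5$. Choose $B\in\calB$ with the desired signal at $x_0$ and with $Q_B(x_0)=0$. By Lemma~\ref{interpolate}, we can add an element of $\calB_0$ to it so that $Q_B$ also vanishes at $y_1,\ldots,y_5$. This completes the proof.
\end{proof}

\subsection{Multiplication by a constant}

Let $c$ be a non-zero rational number, and let $\{i,j,h\}=\{1,2,3\}$. We consider two kinds of gadgets with two terminals.
\begin{itemize}
\item A \emph{$c$-pair on $(j,h)$} has as its relation all the pairs $(f,g)$ such that $f$ has ratio $c\theta$ and $g$ has ratio $\theta$ on $(j,h)$, for a certain $\theta\ne0$.
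\item A \emph{$c$-multiplier on $(i,j)$} has as its relation all the pairs $(f,g)$ such that $(g^i,g^j)=\gamma\,(f^i,cf^j)$, for a certain $\gamma\ne0$.
\end{itemize}
The numbers $\theta$ and $\gamma$ may depend on the placement, but $c$ may not.

\begin{lemma}\label{pair}
If there is a $c$-pair on $(j,h)$, then there is a $c$-multiplier on $(i,j)$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the terminals of the pair, and let $u,u'$ be new terminals. We put an $(i,j)$-copy from $u$ to $z$, an $(i,h)$-copy from $z$ to $z'$, and an $(i,j)$-copy from $z'$ to $u'$.

Let $f$ be the form at $u$. Up to the factors introduced by the copies, the signal at $z$ is forced to have the coordinates $f^i$, $f^j$ and $c\theta f^j$ in positions $i,j,h$. The signal at $z'$ is then forced to have the coordinates $f^i$, $cf^j$ and $c\theta f^j$. Forms with these signals exist at $z$ and $z'$, and none of the four gadgets imposes another condition. So the relation between $u$ and $u'$ is as required.
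\end{proof}

\begin{proposition}\label{double}
There is a $2$-multiplier on $(1,2)$.
\end{proposition}

\begin{proof}
We use the graph $W$ twice, with different vertices each time.

\paragraph{The constant $-1$}
We add to $W$ the edge $x_0a_2$. By Lemma~\ref{add}, the signal at $x_0$ then ranges over the multiples of $(1,0,-st)$. We also add a vertex $z$, with a $(1,2)$-copy from $w$ to $z$ and a $(2,3)$-copy from $w'$ to $z$. The signal at $z$ ranges over the multiples of $(1,s,st)$, independently of the signal at $x_0$. Finally, we link $x_0$ and $z$ to two terminals by $(1,3)$-copies.

The result is a $(-1)$-pair on $(1,3)$, with $\theta=st$. Permuting $a_1,a_2,a_3$ gives a $(-1)$-pair on $(2,3)$. By Lemma~\ref{pair}, there is a $(-1)$-multiplier on $(1,2)$.

\paragraph{The constant $2$}
We start again from $W$, and we put a $(-1)$-multiplier on $(1,2)$ from $w$ to $x_0$. The form at $w$ is an arbitrary form of ratio $s$, so the effect is to impose $f^2=-sf^1$ at $x_0$, and nothing else. Together with the equation of $\Lambda$, this gives
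$$f^3/t=f^2-sf^1=2f^2.$$
So the signal at $x_0$ ranges over the multiples of $(1,-s,-2st)$, independently of the form at $w'$. We link $x_0$ to a first terminal by a $(2,3)$-copy, and we take $w'$ as the second terminal.

The result is a $2$-pair on $(2,3)$, with $\theta=t$. We conclude by Lemma~\ref{pair}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm rigidity}}

By Lemma~\ref{reduce}, we may fix a reduced $2$-multiplier $M$ on $(1,2)$. We also fix a reduced gadget $T$ with two terminals, whose relation says that both forms have the same ratio $\theta\ne0$ on $(1,2)$. It is obtained from a supply by making one terminal internal. Both relations have codimension $2$.

For $m,n\ge1$, the graph $G(m,n)$ is built on \emph{main} vertices $u_0,\ldots,u_m$ and $v_0,\ldots,v_n$, which are distinct except that $u_m=v_n$. It has:
\begin{itemize}
\item a copy of $T$ with terminals $u_0$ and $v_0$;
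\item a copy of $M$ from $u_{i-1}$ to $u_i$ for $1\le i\le m$, and one from $v_{i-1}$ to $v_i$ for $1\le i\le n$;
\item edges from each main vertex to $a_3$ and to $q$.
\end{itemize}

\paragraph{Tightness}
Let $N$ be the total number of internal vertices of the $m+n+1$ gadgets. These gadgets have $4N+2(m+n+1)$ edges outside the base, and the last item adds $2(m+n+1)$ edges. There are $N+m+n+1$ vertices outside the base. So $G(m,n)$ is tight.

\paragraph{Rigidity}
A form $f$ at a main vertex that vanishes at $a_3$ and $q$ is determined by the pair $(f^1,f^2)$, and this pair is arbitrary. Since the gadgets are reduced, a motion is determined by these pairs. They are $\lambda(1,\theta)$ at $u_0$ and $\mu(1,\theta)$ at $v_0$, and they propagate uniquely along the two chains. The only remaining condition is that the chains agree at $u_m=v_n$. It reads
$$\gamma\lambda\,(1,2^m\theta)=\gamma'\mu\,(1,2^n\theta),$$
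where $\gamma$ and $\gamma'$ are non-zero. It has a non-zero solution $(\lambda,\mu)$ if and only if $m=n$. Thus $G(m,n)$ is rigid if and only if $m\ne n$.

\paragraph{Separators}
After deleting the base and $u_0$, the graph $G(m,n)$ is a chain of pieces of bounded size, consecutive pieces sharing one vertex. So its path-width is bounded independently of $m$ and $n$.

Let $H_m$ consist of the base, the chain from $u_0$ to $u_m$, and the edges from $u_0,\ldots,u_m$ to $a_3$ and $q$. Let $K_n$ consist of the base and the remaining edges, with their ends. In both graphs we take as sources the base, $u_0$, and the vertex $u_m=v_n$. Then $G(m,n)=H_m\glue K_n$, and Lemma~\ref{test} applies. This completes the proof of Theorem~\ref{thm rigidity}.

\section{Rank three and dimension five}\label{sec projective}

We now prove the other two results.

\begin{theorem}\label{thm completion}
For each $r\ge1$, the following are equivalent:
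\begin{enumerate}
\item $r\le2$;
\item the set of $r$-completable graphs is definable;
\item the set of $r$-completable graphs is recognizable.
\end{enumerate}
For $r\ge3$, no recognizable set agrees with $r$-completability on the tight graphs of path-width at most some constant depending on $r$.
\end{theorem}

\begin{theorem}\label{thm undecidable}
Fix $d\ge5$. It is undecidable whether all the graphs of a given context-free set are $d$-rigid. The same holds for $r$-completability, for each fixed $r\ge3$. For $d\le2$ and for $r\le2$, these problems are decidable.
\end{theorem}

Both theorems rest on one construction, which we carry out in rank $3$ (where $k=3$) and in dimension $5$ (where $k=5$). In rank $3$, the vertices that serve as terminals or roots below are always rows.

\subsection{Signals and junctions}

\paragraph{In rank $3$}
The base is the complete bipartite graph with rows $b_1,b_2,b_3$ and columns $p_1,\ldots,p_6$. The \emph{signal} $\sigma(f)\in\R^3$ of a form is its vector of coefficients. The set of \emph{pins} is empty.

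\paragraph{In dimension $5$}
The base is any tight rigid graph on $29$ vertices. These are named $a_1,a_2,a_3,q_1,q_2$, together with six disjoint sets $F_1,\ldots,F_6$ of four vertices each. The signal of a form is $\sigma(f)=(f(a_1),f(a_2),f(a_3))$. The \emph{pins} are $q_1$ and $q_2$.

\medskip

In both cases there are $k-3$ pins. A vertex is \emph{pinned} if it is adjacent to all of them. The map $\sigma$ is a bijection from the forms at a vertex that vanish on the pins onto $\R^3$.

\begin{lemma}\label{junction}
In both cases there is a reduced gadget with three terminals, called a \emph{junction}, whose relation is
$$\gamma_1\sigma(f_1)+\gamma_2\sigma(f_2)+\gamma_3\sigma(f_3)=0,$$
where $\gamma_1,\gamma_2,\gamma_3$ are non-zero numbers depending on the placement.
\end{lemma}

\begin{proof}
In rank $3$, we take three new columns, each adjacent to the terminals $t_1,t_2,t_3$ and to $b_1$. The new columns form a basis, so their forms amount to a bilinear form $B$. The equations say that $B(t_i,\cdot)=f_i$ and $B(b_1,\cdot)=0$. Such a $B$ exists if and only if $\sum\gamma_if_i=0$, where the $\gamma_i$ are the coefficients of the $t_i$ in the linear relation among $t_1,t_2,t_3,b_1$. It is then unique. There are $12=3\cdot3+3$ edges, so the gadget is reduced.

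In dimension $5$, let $A=\{a_1,a_2,a_3\}$ and $U=A^\perp$. We take the graph of Lemma~\ref{biclique} and join $x_3,\ldots,x_6$ to $A$. By (\ref{alpha}), the signals $s_0,s_1,s_2$ at $x_0,x_1,x_2$ satisfy $\alpha_0s_0+\alpha_1s_1+\alpha_2s_2=0$.

Conversely, let such signals be given, and let $s_3=\cdots=s_6=0$. There is a bilinear form $B$ with $\sigma(B(x_i,\cdot))=s_i$ for all $i$. Adding an element of $V^*\otimes U$ does not change these signals. By (\ref{dim}), such corrections give $18-3=15$ independent quadratic forms. By Lemma~\ref{interpolate}, we can therefore make $Q_B$ vanish at the $13$ vertices, and this yields a motion.

It remains to link $x_0,x_1,x_2$ to three terminals by $A$-copies. By Proposition~\ref{copy}, the relation is the announced one, and Lemma~\ref{reduce} makes the gadget reduced.
\end{proof}

\subsection{Joins and meets}

A \emph{device} is a graph with a distinguished vertex outside the base, its \emph{root}. Its \emph{excess} is $k$ times its number of vertices minus its number of edges, not counting those of the base. It \emph{represents} a subspace $A$ of $\R^3$ if its excess is $\dim A$, and if the signal at the root defines a bijection from its motions onto $A$.

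Let $H$ and $H'$ be devices. Their \emph{join} $H\vee H'$ is obtained by adding a new pinned root, and a junction on the two old roots and the new one. If both roots are pinned, the \emph{meet} $H\wedge H'$ is obtained by identifying them.

\begin{lemma}\label{lattice}
Let $H$ and $H'$ represent $A$ and $A'$.
\begin{itemize}
\item[(1)] If $A\cap A'=0$, then $H\vee H'$ represents $A+A'$.
\item[(2)] Suppose that $A$ and $A'$ depend only on the placement of the base. Suppose also that both roots are pinned and have no common neighbour other than the pins. Then the signal at the root is a bijection from the motions of $H\wedge H'$ onto $A\cap A'$, and the excess of $H\wedge H'$ is $\dim A+\dim A'-3$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The motions of the join correspond bijectively to the pairs $(s,s')\in A\times A'$, and the signal at the new root is $-(\gamma_1s+\gamma_2s')/\gamma_3$. The new root, its edges to the pins and the junction contribute $k-(k-3)-3=0$ to the excess.

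(2) A form at a pinned vertex is determined by its signal. So the motions of the meet are the pairs of motions of $H$ and $H'$ with the same signal at the root. The identification removes one vertex and $k-3$ edges.
\end{proof}

We view the subspaces of dimension $1$ and $2$ of $\R^3$ as the points and lines of a projective plane. By Lemma~\ref{lattice}, we can represent the line through two distinct represented points, and the intersection of two distinct represented lines. The next lemma provides lines to start from.

\begin{lemma}\label{lines}
There are six devices with pinned roots that represent lines $L_i=\{s\mid n_i\cdot s=0\}$, $1\le i\le 6$. Two of their roots have no common neighbour other than the pins. The entries of the $n_i$ are polynomials with integer coefficients in the coordinates of the base. Given any non-zero vectors $\nu_1,\ldots,\nu_6$ of $\R^3$, there are values of these coordinates for which each $n_i$ is a non-zero multiple of $\nu_i$.
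\end{lemma}

\begin{proof}
In rank $3$, the device is a single row adjacent to $p_i$, and $n_i=p_i$.

In dimension $5$, let $L_i=\sigma(F_i^\perp)$. The map $\sigma$ is injective on the two-dimensional space $F_i^\perp$, because $F_i\cup\{a_1,a_2\}$ is a basis of $V$. A single vertex $x$ adjacent to the four vertices of $F_i$ is a device that represents the point $\sigma((F_i\cup\{x\})^\perp)$ of $L_i$. Two such vertices represent different points, so their join represents $L_i$.

For $n_i$ we take the coefficients of $a_1,a_2,a_3$ in the linear relation among the seven vectors of $F_i\cup\{a_1,a_2,a_3\}$, as given by Cramer's rule. For the last assertion, choose a basis $e_1,\ldots,e_6$ of $V$ whose vectors have last coordinate $1$. Place $a_j$ at $e_j$, and place $F_i$ at
$$e_4,\quad e_5,\quad e_6,\quad \nu_{i1}e_1+\nu_{i2}e_2+\nu_{i3}e_3+\lambda_ie_4,$$
where $\lambda_i$ is chosen to make the last coordinate equal to $1$. The seven vectors span $V$, so $n_i$ is a non-zero multiple of $\nu_i$.
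\end{proof}

\subsection{Comparing words}

We define expressions for points and lines, indexed by the words $u\in\{0,1\}^*$. Let
$$O=L_4\wedge L_5,\qquad C_0=L_3\wedge L_4,\qquad C_1=L_3\wedge L_5,\qquad P_\varepsilon=L_1\wedge L_6,$$
and, for $i\in\{0,1\}$,
$$P_{ui}=L_1\wedge\Big(O\vee\big(L_2\wedge(C_i\vee P_u)\big)\Big).$$

\begin{lemma}\label{words}
For a generic base, every join in these expressions is applied to two distinct points, and every meet to two distinct lines. The same is true of $O\vee P_v$, and the point $P_u$ lies on this line if and only if $u=v$.
\end{lemma}

\begin{proof}
If we describe a point by a spanning vector and a line by a normal vector, then joins and meets are cross products. So each expression is given by a vector of polynomials in the coordinates of the base. Distinctness and non-incidence are expressed by the non-vanishing of such polynomials, and it is enough to check them for one value of the coordinates.

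By Lemma~\ref{lines}, we may take for $L_1,\ldots,L_6$ the lines of the affine plane with equations
$$y=0,\qquad y=1,\qquad y=-1,\qquad x=0,\qquad x=-1,\qquad x=1.$$
Then $O$ is the vertical direction, $C_i=(-i,-1)$ and $P_\varepsilon=(1,0)$. If $P_u=(t,0)$, the line $C_i\vee P_u$ meets $L_2$ at $(2t+i,1)$, and so $P_{ui}=(2t+i,0)$. No operation is degenerate.

Thus the abscissa of $P_u$ is the integer with binary expansion $1u$, and $O\vee P_v$ is the vertical line through $P_v$. This line does not contain $P_u$ if $u\ne v$. For every placement, it contains $P_v$ by definition.
\end{proof}

Let $H_u$ and $K_v$ be the devices obtained from the expressions $P_u$ and $O\vee P_v$, with fresh vertices for each occurrence of a subexpression. Each meet involves either two different devices of Lemma~\ref{lines}, or a device whose root has just been created by a join. So the hypothesis on common neighbours in Lemma~\ref{lattice} is satisfied. By induction, $H_u$ and $K_v$ represent $P_u$ and $O\vee P_v$.

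\begin{proposition}\label{compare}
The graphs $G(u,v)=H_u\wedge K_v$ are tight and have bounded path-width. The graph $G(u,v)$ is rigid if and only if $u\ne v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lattice}, the excess of $G(u,v)$ is $1+2-3=0$, and its motions correspond to the vectors of $P_u\cap(O\vee P_v)$. Lemma~\ref{words} gives the assertion on rigidity.

The device $H_{ui}$ is obtained from $H_u$ by attaching, along the base and the root, a graph that depends only on $i$ and contains the new root. Likewise $K_v$ is obtained from $H_v$ by attaching a fixed graph. So, outside the base, $G(u,v)$ is a chain of pieces of bounded size, consecutive pieces sharing one vertex.
\end{proof}

\subsection{Proof of Theorem~\ref{thm completion}}

Proposition~\ref{low} shows that (1) implies (2), and Theorem~\ref{courcelle} shows that (2) implies (3). In rank $3$, take the base and the root as the sources of $H_u$ and $K_v$. Then $G(u,v)=H_u\glue K_v$. Proposition~\ref{compare} and Lemma~\ref{test} give the last assertion of the theorem for $r=3$, and Lemma~\ref{cone} extends it to all $r\ge3$. In particular, (3) implies (1).

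\begin{remark}
The $2^n$ devices $H_u$ with $|u|=n$ have $O(n)$ vertices and a fixed set of sources, and any two of them are distinguished by some $K_v$. So in rank at least $3$, and in dimension at least $5$, a number of bits linear in the size of the graph may have to cross a separator of constant size.
\end{remark}

\subsection{Proof of Theorem~\ref{thm undecidable}}

The decidable cases follow from Proposition~\ref{low} and Theorem~\ref{courcelle}. For the others, we reduce Post's correspondence problem \cite{Post}. Given pairs of binary words $(u_1,v_1),\ldots,(u_m,v_m)$, it is undecidable whether
$$u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$$
for some non-empty sequence of indices.

We work in rank $3$ or in dimension $5$. Let $D(u,v)$ be the union of $H_u$ and $H_v$ along the base, with the base and the two roots as sources. For each $i$, there is a composition $g_i$ of $\HR$-operations such that $g_i(D(u,v))=D(uu_i,vv_i)$ for all $u$ and $v$. It attaches a fixed graph, forgets the two old roots and renames the new ones. Similarly, there is a composition $g$ such that $g(D(u,v))=G(u,v)$. Consider the system
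$$X=\bigcup_{i=1}^m g_i(X)\ \cup\ \bigcup_{i=1}^m \{g_i(D(\varepsilon,\varepsilon))\},\qquad Y=g(X).$$
It can be computed from the given pairs. In its least solution, $Y$ is the set of graphs $G(u_{i_1}\cdots u_{i_n},v_{i_1}\cdots v_{i_n})$ with $n\ge1$. By Proposition~\ref{compare}, all these graphs are rigid if and only if the correspondence problem has no solution.

For larger $d$ or $r$, we take iterated cones or double cones of all the fixed graphs, with the new vertices as additional sources, and we apply Lemma~\ref{cone}. This completes the proof of Theorem~\ref{thm undecidable}.

\section{Conclusion}

We have shown that the characterizations known for rigidity in the plane, and for matrices of rank two, have no finite-state counterpart in dimension four and above, or in rank three and above. The reason is that generic frameworks can carry out exact arithmetic on ratios of velocities. Three questions are left open by our constructions.

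\medskip

\noindent$\bullet$\enspace Is generic rigidity in dimension $3$ recognizable? Is it definable? Proposition~\ref{copy} is not available there. The rank formula of \cite{CJT} is a natural starting point for a positive answer.

\medskip

\noindent$\bullet$\enspace Does Theorem~\ref{thm undecidable} hold for $d=4$? The multipliers of Section~\ref{sec four} commute with one another, so they compare integers but not words.

\medskip

\noindent$\bullet$\enspace Our graphs have a bounded number of vertices of unbounded degree, namely those of the base. Does rigidity agree with a recognizable property on the graphs of bounded degree and bounded path-width?

\end{document}
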